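\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scc}{\operatorname{scc}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cv}{\overset{\mathrm{(d)}}{\longrightarrow}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\bf The scaling limit of a critical random directed graph:\\ exact law and optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldschmidt and Stephenson proved that the strongly connected components of the random directed graph $\vec G(n,p)$ have a scaling limit in the critical window, and left its distribution open. We determine this distribution. The limit consists of the strongly connected components of a cubic configuration model with Dirichlet edge lengths and Poisson--Dirichlet loops, whose excess and total length have an explicit joint density. We then replace weak convergence by a total variation estimate which is sharp throughout the phase transition. If $np=1+\veps$, the distance between the unscaled components and a Poisson subdivision of the continuum object is of order $1/(n\veps^2)$ below the critical window, $n^{-1/3}$ inside it, and $\min(1,n\veps^4)$ above it. No model of maximum degree three achieves a smaller order. We also prove the conjecture of Pittel and Poole that the core has Gaussian fluctuations in the whole barely supercritical phase, and answer a question of Goldschmidt and Stephenson on absolute continuity in the negative.
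\end{abstract}

\section{Introduction and main result}

In a directed network, two sites belong to the same cluster only if each can be reached from the other. This makes clusters harder to explore than in an undirected network and, at the phase transition, much smaller. In this paper we describe them explicitly in the basic model, and find out how accurate the description is.

Let $\vec G(n,p)$ be the directed graph on $[n]$ which contains each edge $(i,j)$, $i\ne j$, independently with probability $p$, and write $\veps=np-1$. Karp~\cite{Karp} and \L uczak~\cite{Luczak} showed that a giant strongly connected component appears at $p=1/n$. The width of the transition was found later.

\begin{thm}[\L uczak and Seierstad~\cite{LS}]\label{thm:LS}
Suppose that $\veps\to0$. The largest strongly connected component has $(4+o_{\pr}(1))\veps^2n$ vertices if $n\veps^3\to\infty$, and $O_{\pr}(1/|\veps|)$ vertices if $n\veps^3\to-\infty$.
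\end{thm}

Between these two regimes, the components are best viewed as \emph{metric directed multigraphs} (MDMs), that is, finite directed multigraphs with edge lengths. The distance between two MDMs is the minimum, over graph isomorphisms, of the largest change in the length of an edge; it is infinite if there is no isomorphism. For sequences of MDMs, let $d$ be the sum of the distances between corresponding terms. List the strongly connected components of $\vec G(n,p)$ by decreasing size, give the edges unit length, and suppress the vertices of degree two. Cycles become loops, and single vertices become loops of length zero. Pad the list with further loops of length zero and call it $\mathbf C(n,p)=(C_1,C_2,\dots)$.

\begin{thm}[Goldschmidt and Stephenson~\cite{GS}]\label{thm:GS}
If $p=1/n+\lambda n^{-4/3}+o(n^{-4/3})$ for a fixed $\lambda\in\R$, then $n^{-1/3}\mathbf C(n,p)$ converges in distribution for $d$ to a sequence of MDMs of positive length, each of which is $3$-regular or a loop.
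\end{thm}

The limit is built in \cite{GS} by making identifications in continuum random trees, and finding its distribution is left as an open problem. Donderwinkel and Xie~\cite{DX} obtained limits of the same kind, in the product topology, for the directed configuration model. Coulson~\cite{Coulson} gave tail bounds for the largest component. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner~\cite{Birth} expressed as Airy integrals the asymptotic probabilities that the graph is acyclic, has no complex component, or has one complex component of given excess. These results give neither the law of the lengths nor a rate in Theorem~\ref{thm:GS}.

\bigskip

We now describe the continuum object. Let $a(s)=2^{1/3}\mathrm{Ai}(2^{1/3}s)$, where $\mathrm{Ai}$ is the Airy function. For $\lambda\in\R$ and $\ell\ge0$, put
\begin{equation}\label{eq:Psi}
\Psi_\lambda(\ell)=\frac{e^{-\lambda^3/6}}{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\lambda s}\,\frac{a(s+\ell)}{a(s)^2}\dd s .
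\end{equation}
The random metric graph $\K^\lambda$ is sampled in three steps.
\begin{enumerate}
\item Sample $(R,L)\in\{0,1,\dots\}\times(0,\infty)$ according to
\begin{equation}\label{eq:law}
\pr[R=r,\ L\in\mathrm d\ell]=\frac{\ell^{3r}}{4^r(r!)^2}\,\Psi_\lambda(\ell)\dd\ell .
\end{equation}
Proposition~\ref{prop:mass} shows that this is a probability distribution. The density of $L$ is $I_0(\ell^{3/2})\Psi_\lambda(\ell)$, where $I_0$ is the modified Bessel function.
\item Take $R$ vertices with (in, out)-degree $(2,1)$ and $R$ with degree $(1,2)$. Match the outgoing half-edges to the incoming ones uniformly at random, creating $3R$ edges.
\item Split $L$ into $3R+1$ parts in Dirichlet$(1,\dots,1)$ proportions. The first $3R$ parts are the edge lengths. Split the last part by uniform stick-breaking, that is, in Poisson--Dirichlet$(1)$ proportions, and make each piece an isolated directed loop.
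\end{enumerate}
For $h>0$, let $\K^\lambda_h$ be the finite directed multigraph obtained by inserting new vertices along $\K^\lambda$ according to a Poisson process of rate $1/h$, discarding the isolated loops which receive none, and forgetting the lengths.

Given a directed multigraph $X$, erase its loops and merge its parallel edges. We write $\scc(X)$ for the isomorphism class of the disjoint union of those strongly connected components of the result which have at least two vertices. Our parameters are
\begin{equation}\label{eq:par}
t=-\log(1-p),\qquad c=nt,\qquad h=t^{1/3},\qquad \lambda=\frac{1-1/c}{h}.
\end{equation}
In the critical window, $h\sim n^{-1/3}$ and $\lambda$ differs by $o(1)$ from the parameter in Theorem~\ref{thm:GS}. Here is our main theorem.

\begin{thm}\label{thm:main}
For all sufficiently large $n$ and all $p$ with $1/2\le np\le2$,
\[
\dtv\big(\scc(\vec G(n,p)),\,\scc(\K^\lambda_h)\big)\asymp
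\begin{cases}
1/(n\veps^2)&\text{if }\veps\le-n^{-1/3},\\
n^{-1/3}&\text{if }|\veps|\le n^{-1/3},\\
\min(1,n\veps^4)&\text{if }\veps\ge n^{-1/3},
\end{cases}
\]
with absolute implied constants. The distance tends to $1$ if $n^{1/4}\veps\to+\infty$. Both lower bounds remain true if $\K_h^\lambda$ is replaced by any random directed multigraph in which every vertex has total degree at most $3$.
\end{thm}

Thus the continuum object describes the components, down to the exact number of vertices on each path, precisely as long as $p\le1/n+o(n^{-5/4})$. In each regime the error has the order of $\min(1,k^2/n)$, where $k$ is the typical size of the largest component.

Theorem~\ref{thm:main} gives a new proof of Theorem~\ref{thm:GS}, with an explicit limit and jointly for several values of $p$. Give the edges and loops of $\K^\lambda$ independent exponential lifetimes, with rates equal to their lengths. Let $\C^\lambda(u)$ be the sequence of strongly connected components formed by those with lifetime greater than $u$. As before, we suppress vertices of degree two, and we rank the components of positive length by decreasing length.

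\begin{thm}\label{thm:limit}
Let $\lambda_1<\dots<\lambda_j$ and $p_i=1/n+\lambda_in^{-4/3}+o(n^{-4/3})$. Under the usual monotone coupling,
\[
\big(n^{-1/3}\mathbf C(n,p_i),\ i\le j\big)\cv\big(\C^{\lambda_j}(\lambda_j-\lambda_i),\ i\le j\big)
\]
for the distance $d$ in each coordinate. In particular, the limit in Theorem~\ref{thm:GS} has the law of $\C^\lambda(0)$.
\end{thm}

Goldschmidt and Stephenson also ask whether their limit, with orientations forgotten, is mutually absolutely continuous with the cycle structure of the undirected limit of~\cite{ABG12}. We show in Proposition~\ref{prop:singular} that the two laws are mutually singular.

The graph $\K^\lambda$ is the continuum version of the \emph{core}, the largest subgraph in which all in-degrees and out-degrees are positive. Pittel and Poole~\cite{PP} proved a central limit theorem for the core and the giant component when $np\to c>1$, and conjectured one for the core whenever $\veps\gg n^{-1/3}$. Our method proves this conjecture, including the range in which the cubic approximation fails. Let $\theta=\theta(np)$ be the positive solution of $1-\theta=e^{-np\theta}$.

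\begin{thm}\label{thm:clt}
Suppose that $\veps\to0$ and $n\veps^3\to\infty$. If the core of $\vec G(n,p)$ has $k$ vertices and $k+r$ edges, then
\[
\left(\frac{k-\theta^2n}{\sqrt{\veps n}},\ \frac{r-\veps\theta^2n}{\sqrt{\veps^3n}}\right)\cv\mathcal N\left(0,\begin{pmatrix}40&60\\60&92\end{pmatrix}\right).
\]
The same holds for the uniform directed graph with $(1+\veps)n$ edges.
\end{thm}

The entries $40$ and $60$ agree with the expansion as $c\downarrow1$ in \cite{PP}. The arXiv version of that paper has $272/3$ where we obtain $92$; we have not located the source of the difference.

\bigskip

Our proofs use no exploration process. They rest on the fact that the law of the core depends on a single function of its size. The core was used to count strongly connected digraphs in \cite{PW,Pittel}. We compute this function with Robinson's generating functions~\cite{Robinson}. The Gaussian integral for these functions, and the saddle point analysis leading to Airy integrals, come from \cite{Birth}; we need uniform error terms, which we prove from scratch. Undirected precedents for our construction are the kernel with Dirichlet edge lengths of Addario-Berry, Broutin and Goldschmidt~\cite{ABG10}, and the model of the young giant component of Ding, Kim, Lubetzky and Peres~\cite{DKLP}, where the threshold $\veps=n^{-1/4}$ also occurs.

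The paper is organised as follows. Section~\ref{sec:graph} contains the combinatorial arguments. In Section~\ref{sec:contour} we study a contour integral and prove Theorem~\ref{thm:clt}. Section~\ref{sec:limit} establishes the basic properties of $\K^\lambda$, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:further} contains the proofs of Theorem~\ref{thm:limit} and of singularity.

\section{Some graph theory}\label{sec:graph}

\subsection{Basic terminology}

Throughout, $n$ is large and the notation \eqref{eq:par} is in force, with $1/2\le c\le3$. We put $q=1-p=e^{-t}$ and $\lambda_\pm=\max(\pm\lambda,0)$. Unless a parameter is said to be fixed, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute. The letter $\kappa$ denotes a positive absolute constant which may change from line to line.

Let $\vec G^*$ be the multigraph with independent Poisson$(t)$ numbers of edges from $i$ to $j$, for all $i,j\in[n]$, including $i=j$. Erasing loops and merging parallel edges gives $\vec G(n,p)$. The core of $\vec G^*$ is an induced subgraph containing every cycle, so
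\[
\scc(\vec G(n,p))=\scc(\operatorname{core}\vec G^*).
\]
For a core with $k$ vertices and $N=k+r$ edges, we call $r$ the \emph{excess} and write $\ell=hk$. Both $k$ and $r$ are increasing functions of the graph; for $r$, this is because each additional vertex brings an out-edge with it. A core is \emph{cubic} if all its vertices have total degree at most $3$. It then has $r$ vertices of degree $(2,1)$, $r$ of degree $(1,2)$, and $k-2r$ of degree $(1,1)$.

\subsection{The law of the core}

Let
\[
\varphi(z)=\sum_{j\ge0}\frac{q^{j^2/2}(-z)^j}{j!},\qquad
F(k)=n!\,q^{n^2/2}\,[z^n]\,\frac{(tz)^kq^{k^2/2}\varphi(q^kz)}{\varphi(z)^2},
\]
and
\[
W(k,r)=\frac{t^rN!}{k!}\big([x^N](e^x-1)^k\big)^2,\qquad
\omega(k,r)=\frac{t^r}{4^r(r!)^2}\frac{(k+r)!}{(k-2r)!},
\]
with $\omega(k,r)=0$ if $k<2r$.

\begin{prop}\label{prop:core}
The core of $\vec G^*$ has $k$ vertices and excess $r$ with probability $W(k,r)F(k)$. It has these parameters and is cubic with probability
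\[
P(k,r):=\omega(k,r)F(k).
\]
Given its degrees, it is distributed as a uniform matching of half-edges. Moreover, $F(1)=cF(0)>0$.
\end{prop}

\begin{proof}
Fix a set $S$ of $k$ vertices on which the induced subgraph has positive in-degrees and out-degrees. The core is larger than $S$ if and only if there is a cycle outside $S$, or a path from $S$ to $S$ through vertices outside $S$. So the core equals $S$ exactly when the graph obtained by contracting $S$ to a vertex $*$, and deleting the loops at $*$, is acyclic. This event is independent of the edges inside $S$. Call its probability $A(m,k)$, where $m=n-k$.

A given ordered list of $N$ edges inside $S$ has probability $q^{k^2}t^N/N!$. The admissible lists are the pairs of surjections $[N]\to S$. There are $(N![x^N](e^x-1)^k)^2$ of these, of which $\frac{k!}{r!\,r!\,(k-2r)!}(N!/2^r)^2$ are cubic. The first three assertions follow, provided that
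\begin{equation}\label{eq:FA}
F(k)=\frac{n!}{(n-k)!}\,t^kq^{k^2}A(n-k,k).
\end{equation}

To prove \eqref{eq:FA}, apply inclusion--exclusion to the set of sinks, which is non-empty in a non-empty acyclic graph. Separating the sets which contain $*$ from those which do not gives
\[
\sum_j(-1)^j\binom mjq^{j(m+k)}A(m-j,k)=\sum_j(-1)^j\binom mjq^{j(m+k)+km}A(m-j,0).
\]
With $\hat A_k(z)=\sum_mA(m,k)q^{-m^2/2-km}z^m/m!$, this reads $\varphi(z)\hat A_k(z)=\varphi(q^kz)\hat A_0(z)$. The same argument without $*$ gives $\varphi\hat A_0=1$. Hence $\hat A_k(z)=\varphi(q^kz)/\varphi(z)^2$, which is \eqref{eq:FA}. Finally, $qA(n-1,1)=A(n,0)$, so $F(1)=cF(0)$.
\end{proof}

For $r\ge1$ and $k\ge2r$, the inequality of arithmetic and geometric means gives
\[
\frac{\omega(k,r)}{\omega(k,r-1)}=\frac{t(k+r)(k-2r+2)(k-2r+1)}{4r^2}\le\frac{\ell^3}{4r^2}.
\]
Since $\omega(k,0)=1$, we obtain the following bounds, the last by Jensen's inequality:
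\begin{equation}\label{eq:omega}
\sum_r\omega\le I_0(\ell^{3/2})\le e^{\ell^{3/2}},\qquad
\sum_rr^2\omega\le\frac{\ell^3}4\sum_r\omega,\qquad
\sum_rr^{4/3}\omega\le\ell^2\sum_r\omega .
\end{equation}

\subsection{Vertices of degree four}

\begin{lem}\label{lem:first}
If $M=-\lambda\ge1$, the core of $\vec G^*$ satisfies $\pr[\text{not cubic}]\lesssim h/M^2$ and $\E[\ell^2]\lesssim M^{-2}$.
\end{lem}

\begin{proof}
Put $\beta=hM\le1$, so that $1-c=c\beta\ge\beta/2$. Consider a fixed directed multigraph with $e$ edges and $e-r$ vertices. The expected number of copies of its subdivisions in $\vec G^*$ is at most $t^r(1-c)^{-e}$.

Given a subgraph of the core and an unused half-edge at one of its vertices, we can follow a directed path in the core, forwards or backwards, until it first meets a vertex already used. This increases the excess by one, and each new vertex has an in-edge and an out-edge.

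If the core is not cubic, start from a vertex of degree at least $4$ and four of its half-edges, not all with the same orientation. At most four extensions give a connected subgraph with positive in-degrees and out-degrees, a vertex of degree at least $4$, and excess $r\le3$. As $\sum(\deg-2)=2r$, it is a subdivision of one of finitely many multigraphs with at most $3r-1$ edges, and $r\ge1$. The probability is therefore $\lesssim\sum_{r=1}^3t^r\beta^{1-3r}\lesssim\beta M^{-3}=h/M^2$.

Starting instead from two distinct vertices of the core, at most four extensions give a subgraph with positive in-degrees and out-degrees and excess $0\le r\le2$. Suppressing the other vertices of degree two leaves at most $3r+2$ edges. Thus $\E[k(k-1)]\lesssim\sum_{r=0}^2t^r\beta^{-3r-2}\lesssim\beta^{-2}$.
\end{proof}

Let $\mathcal B$ be the event that $\scc(\vec G(n,p))$ has a vertex of total degree at least $4$, and let $|C_1|$ be the number of vertices in the largest component.

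\begin{lem}\label{lem:switch}
For every $k_0\ge20$, we have $\pr[\,|C_1|\ge k_0]\le(1+128n/k_0^2)\,\pr[\mathcal B]$.
\end{lem}

\begin{proof}
Take $G\notin\mathcal B$ with $|C_1|\ge k_0$. Choose $u,v\in C_1$ at undirected distance at least $3$ in $C_1$. There are at least $k_0(k_0-10)\ge k_0^2/2$ ordered choices. Form $G'$ by detaching from $v$ the edges of $C_1$ at $v$ and attaching them to $u$. This creates no loops or parallel edges, so $G'$ has the same probability as $G$.

The image of $C_1$ is strongly connected. Conversely, every cycle of $G'$ can be completed to a closed walk in $G$ by inserting paths in $C_1$ between $u$ and $v$. So $\scc(G')$ is $\scc(G)$ with $u$ and $v$ identified. Thus $G'\in\mathcal B$, and $u$ is the only vertex of degree at least $4$ in $\scc(G')$. Its degree there is at most $6$, so $G'$ arises from at most $2^6n$ triples $(G,u,v)$. Hence $\frac12k_0^2\,\pr[\,|C_1|\ge k_0,\ \mathcal B^c]\le64n\,\pr[\mathcal B]$.
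\end{proof}

\section{A contour integral}\label{sec:contour}

\subsection{A deformed Airy function}

Let $g(u)=1-u+u^2/2-e^{-u}$, $g_h(U)=h^{-3}g(hU)$ and $g_0(U)=U^3/6$. For $h\ge0$, define
\[
a_h(s)=\frac1{2\pi i}\int e^{g_h(U)-sU}\dd U,
\]
where the integral is along any vertical line in $\{\Re U>0\}$. Then $a_0=a$.

The saddle point is given by the tree function $T(\zeta)=\sum_{j\ge1}j^{j-1}\zeta^j/j!$. On $|\zeta|\le1/e$, it satisfies $T=\zeta e^T$ and $T-T^2/2=\sum_{j\ge1}j^{j-2}\zeta^j/j!$, and $|T|<1$ except at $\zeta=1/e$. For $\Re\sigma\ge0$, write $T=T(e^{-1-\sigma})$ and $u(\sigma)=1+\sigma-T$. Then $e^{-u}=T$, $g'(u)=\sigma$ and $u'=1/(1-T)$. Put
\[
V_h(s)=u(h^2s)/h,\qquad V_0(s)=\sqrt{2s},\qquad S_h=sV_h-g_h(V_h).
\]
Thus $g_h'(V_h)=s$, $S_h'=V_h$ and $S_0(s)=(2s)^{3/2}/3$. For $h>0$ and $\sigma=h^2s$,
\begin{equation}\label{eq:S}
tS_h(s)=\tfrac12(1+\sigma)^2-1+T-\tfrac12T^2 .
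\end{equation}
Integrating along the line $U=V_h(s)+iv$ gives $a_h=e^{-S_h}J_h$, where
\begin{equation}\label{eq:Phi}
J_h(s)=\frac1{2\pi}\int_\R e^{\Phi_h(s,v)}\dd v,\qquad
\Phi_h(s,v)=-\int_0^v(v-x)\,g_h''(V_h(s)+ix)\dd x .
\end{equation}

\begin{lem}\label{lem:airy}
There is a constant $b_*\ge1$ such that the following hold for all small $h\ge0$ and all $s=b+iy$ with $b_*\le b\le h^{-2}$ and $|y|\le\pi h^{-2}$. (For $h=0$ there are no upper restrictions.)
\begin{itemize}
\item[(i)] $V_h=V_0+O(h|s|)$, $V_h'=V_0'+O(h)$ and $S_h=S_0+O(h|s|^2)$. Also $|V_h'|\asymp|s|^{-1/2}$, $|V_h''|\lesssim|s|^{-3/2}$ and $\Re V_h(s)\ge V_h(b)$.
\item[(ii)] $|e^{S_h(s)-hs^2/2}|\le D_b(y)\,e^{S_h(b)-hb^2/2}$, where $D_b(y)=\exp(-\kappa y^2/\sqrt{b+|y|})$.
\item[(iii)] $\Re\Phi_h\le-\kappa|s|^{1/2}v^2$ and $\Phi_h=-v^2/(2V_h')+O(|v|^3)$. Also $J_h=\sqrt{V_h'/2\pi}\,(1+O(|s|^{-3/4}))$ and $|J_h|\asymp|s|^{-1/4}$. The function $a_h$ has no zeros with $b\ge b_*$ and $|y|\le\pi h^{-2}$.
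\item[(iv)] If $\tilde s=\tilde b+iy$ with $\tilde b\ge b_*$, $|\tilde s|\asymp|s|$ and $|\tilde s-s|\lesssim h|s|^{3/2}$, then $V_h'(s)=V_0'(\tilde s)+O(h)$,
\[
\Phi_h(s,v)=\Phi_0(\tilde s,v)+O\big(hv^2(|s|+v^2)\big),\qquad J_h(s)=J_0(\tilde s)\big(1+O(h|s|^{1/2})\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
We take $h>0$; the case $h=0$ follows by letting $h\to0$. Since $g'(u)=\sigma$, near $0$ the function $u$ is analytic in $\sqrt\sigma$, with $u=\sqrt{2\sigma}+O(|\sigma|)$. We also have $|\arg\sqrt\sigma|\le\pi/4$. Using compactness away from $0$, we obtain, on the rectangle $[0,1]+i[-\pi,\pi]$,
\[
u=\sqrt{2\sigma}+O(|\sigma|),\quad u'=(2\sigma)^{-1/2}+O(1),\quad|u''|\lesssim|\sigma|^{-3/2},\quad1-|T|\asymp|1-T|\asymp|\sigma|^{1/2}.
\]
Together with $\Re u=-\log|T|\ge u(\Re\sigma)$, this gives (i).

By \eqref{eq:S}, the real part of $S_h(s)-hs^2/2$ is smaller than its value at $b$ by
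\[
\frac1t\sum_{j\ge1}\frac{j^{j-2}e^{-j}}{j!}\,e^{-jh^2b}\big(1-\cos(jh^2y)\big).
\]
Keep only the terms with $j\le j_0=\max(1,h^{-2}/(b+|y|))$. As $j^{j-2}e^{-j}/j!\asymp j^{-5/2}$, they contribute at least $\kappa hy^2\sqrt{j_0}$. This proves (ii).

Next, $g_h''(V_h+ix)=(1-Te^{-ihx})/h$ has real part at least $(1-|T|)/h\gtrsim|s|^{1/2}$. Also $g_h''(V_h)=1/V_h'$, and $|g_h'''|\le1$ in the right half-plane. The estimates on $\Phi_h$ in (iii) follow. Now use
\begin{equation}\label{eq:exp}
|e^{z}-e^{z'}|\le|z-z'|\max(|e^z|,|e^{z'}|)
\end{equation}
to compare $J_h$ with a Gaussian integral. The error is $O(|s|^{-1})$, which gives the rest of (iii) for $b\le h^{-2}$ once $b_*$ is large. For $b>h^{-2}$ we have $|T|<1/2$, and the same argument, with $1/h$ in place of $|s|^{1/2}$, shows that $J_h\ne0$.

Finally, under the hypotheses of (iv), part (i) gives $V_h(s)=V_0(\tilde s)+O(h|s|)$ and the estimate for $V_h'$. Since $g_h''(U)=U+O(h|U|^2)$ for $\Re U\ge0$, the estimate for $\Phi_h$ follows from \eqref{eq:Phi}. By \eqref{eq:exp} and (iii), $|J_h(s)-J_0(\tilde s)|\lesssim h|s|^{1/4}$.
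\end{proof}

Part (i) gives $\Re(S_h(s+\ell)-S_h(s))\ge S_h(b+\ell)-S_h(b)$ for $\ell\ge0$. Hence, if $b+\ell\le h^{-2}$,
\begin{equation}\label{eq:dom}
\left|e^{-hs^2/2}\frac{a_h(s+\ell)}{a_h(s)^2}\right|\lesssim|s|^{1/4}D_b(y)\,e^{-hb^2/2+2S_h(b)-S_h(b+\ell)} .
\end{equation}
By splitting the integral at $|y|=b$, we also have
\begin{equation}\label{eq:D}
\int_\R|s|^jD_b(y)\dd y\lesssim b^{j+1/4}\qquad(0\le j\le3).
\end{equation}

\begin{prop}\label{prop:contour}
For every $k\ge0$ and $b\ge b_*$, with $\ell=hk$ and $s=b+iy$,
\begin{equation}\label{eq:F}
F(k)=\frac{h\alpha}{2\pi}\int_{-\pi/h^2}^{\pi/h^2}e^{c\lambda s-hs^2/2}\,\frac{a_h(s+\ell)}{a_h(s)^2}\dd y,
\end{equation}
where $\alpha$ does not depend on $k$ or $b$, and
\begin{equation}\label{eq:alpha}
\log\alpha=\frac{c\log c+(1-c^2)/2}{t}+\frac{\log c}2+O(1/n)=-\frac{\lambda^3}6+O\big(h(1+\lambda^4)\big).
\end{equation}
\end{prop}

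\begin{proof}
Writing $q^{j^2/2}$ as a Gaussian Fourier transform gives $\varphi(z)=\frac1{i\sqrt{2\pi t}}\int e^{w^2/(2t)-ze^w}\dd w$, along any vertical line. Put $tz=e^{-1-h^2s}$ and substitute $w=1+h^2s-hU$. This gives the case $k=0$ of
\[
(tz)^kq^{k^2/2}\varphi(q^kz)=\sqrt{2\pi/h}\,\exp\left(\frac{(1+h^2s)^2/2-1}t\right)a_h(s+hk),
\]
and the general case follows on replacing $s$ by $s+hk$. By Lemma~\ref{lem:airy}(iii), $\varphi$ has no zeros in the disc $|tz|\le e^{-1-h^2b}$. Cauchy's formula on its boundary, together with $c-1=ch\lambda$, gives \eqref{eq:F} with $\alpha=(2\pi)^{-1/2}n!\,t^{n+1/2}\exp((c+(1-c^2)/2)/t)$. Stirling's formula and a Taylor expansion at $c=1$ give \eqref{eq:alpha}.
\end{proof}

\subsection{The barely supercritical core}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Here $\lambda\to\infty$ and $c-1\sim\veps\sim h\lambda$. We may use $c$ in place of $np$ in the centring, as this moves it by $O(1)$. So let $1-\theta=e^{-c\theta}$, $k_*=n\theta^2$ and $r_*=(c-1)k_*$. Then $\theta\sim2\veps$, $\ell_*:=hk_*\sim4\lambda^2$ and $r_*\sim4\lambda^3$. We first prove a local limit theorem for $\vec G^*$, at points
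\[
k=k_*+\xi\sqrt\lambda/h,\qquad r=r_*+\chi\lambda^{3/2},
\]
uniformly for bounded $\xi$ and $\chi$.

\medskip\noindent\textbf{The factor $F$.}
In \eqref{eq:F}, take $b=(c-1-\log c)/h^2\sim\lambda^2/2$. The integrand is $e^{\mathcal E(s,\ell)}J_h(s+\ell)/J_h(s)^2$, where
\[
\mathcal E(s,\ell)=c\lambda s-hs^2/2+2S_h(s)-S_h(s+\ell).
\]
The values of $T$ at $s=b$ and $s=b+\ell_*$ are $c(1-\theta)$ and $c(1-\theta)^2$, as one checks from $T=\zeta e^T$. Put $\delta=2c\theta-\log c$. Using $hV_h=-\log T$, \eqref{eq:S} and \eqref{eq:alpha}, we find that, at $(b,\ell_*)$,
\[
\partial_s\mathcal E=0,\qquad h\,\partial_\ell\mathcal E=-\delta,\qquad\log\alpha+\mathcal E=-k_*(1-c+\delta)+o(1).
\]
Within distance $O(\sqrt\lambda)$ of this point, Lemma~\ref{lem:airy} gives $\partial_s^2\mathcal E\sim5/(3\lambda)$ and $\partial_s\partial_\ell\mathcal E=\partial_\ell^2\mathcal E\sim-1/(3\lambda)$. It also gives $J_h(s+\ell)/J_h(s)^2\sim\sqrt{2\pi\lambda/3}$. Substitute $y=\eta\sqrt\lambda$. The quadratic part of the exponent tends to $-\frac56\eta^2-\frac i3\xi\eta-\frac16\xi^2$, and \eqref{eq:dom} provides domination. Integrating over $\eta$,
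\begin{equation}\label{eq:Fclt}
F(k)\sim\frac{h\lambda}{\sqrt5}\exp\left(-k_*(1-c+\delta)-\delta(k-k_*)-\frac{\xi^2}5\right).
\end{equation}

\medskip\noindent\textbf{The factor $W$.}
Let $x=c\theta$, so that $e^x-1=\theta e^{x}$. Let $\Sigma$ be a sum of $k$ independent Poisson$(x)$ variables, each conditioned to be positive. By Stirling's formula, $W(k,r)\sim e^{\mathcal W(k,r)}\,\pr[\Sigma=N]^2$, where
\[
\mathcal W(k,r)=N\log(tN)-k\log(tk)-r+2k\log(e^x-1)-2N\log x .
\]
At $(k_*,r_*)$, we have $\mathcal W=k_*(1-c+\delta)$, $\partial_k\mathcal W=\delta$ and $\partial_r\mathcal W=0$. Since $\partial_k^2\mathcal W=-r/(kN)$ and $\partial_k\partial_r\mathcal W=\partial_r^2\mathcal W=1/N$, the quadratic part is $-\xi^2/8+\xi\chi/4+o(1)$.

Each summand of $\Sigma$ has mean $c$, variance asymptotic to $\veps$, and third absolute central moment $O(\veps)$. The values $1$ and $2$ have probabilities whose product is asymptotic to $\veps$, so the characteristic function at $u$ has modulus at most $1-\kappa\veps(1-\cos u)$. Since $k\veps\sim4\lambda^3\to\infty$, Fourier inversion gives the local limit theorem for $\Sigma$. As $N-ck=(\chi-\xi+o(1))\lambda^{3/2}$,
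\[
\pr[\Sigma=N]^2\sim\frac1{8\pi\lambda^3}\,e^{-(\chi-\xi)^2/4}.
\]
Combining these estimates with \eqref{eq:Fclt} yields
\[
W(k,r)F(k)\sim\frac h{\lambda^2}\cdot\frac1{2\pi\sqrt{80}}\exp\left(-\frac{\xi^2}{80}-\frac{(\chi-3\xi/2)^2}4\right).
\]
Here $h/\lambda^2$ is the area of a lattice cell, and the rest is the required Gaussian density. This proves the theorem for $\vec G^*$.

\medskip\noindent\textbf{The other models.}
The multigraph $\vec G^*$ has $O_\pr(1)$ repeated edges and $O_\pr(1)$ loops, the loops being at independent uniform vertices. As $np\to1$, the descendants and the ancestors of a uniform vertex form, with high probability, two trees of size $O_\pr(1)$, by comparison with a critical branching process. So with high probability no loop is joined by a directed path to another cycle. The cores of $\vec G^*$ and $\vec G(n,p)$ thus differ by $O_\pr(1)$ vertices and edges.

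With high probability, the uniform model can be sandwiched between the graphs with $np=1+\veps\pm\veps^{-1/4}n^{-1/2}$. This perturbation moves the two centrings by $o(\sqrt{\veps n})$ and $o(\sqrt{\veps^3n})$ respectively. Monotonicity of $k$ and $r$ completes the proof.
\end{proof}

\section{The scaling limit}\label{sec:limit}

\subsection{Bounds on the density}

We write $\Psi=\Psi_\lambda$. The zeros of $\mathrm{Ai}$ are negative, and the integrand in \eqref{eq:Psi} decays rapidly in vertical strips. So the contour may be moved to any line $\Re s=b\ge1$. For $\ell\ge0$, we choose
\[
x=\max(\sqrt\ell/2,\lambda_-),\qquad b=\max(b_*,x^2/2),\qquad H(\ell)=\sqrt b\,e^{-\lambda^3/6+\lambda b+2S_0(b)-S_0(b+\ell)} .
\]
Let $\tau=\sqrt{1+\lambda}$ if $\lambda\ge0$, and $\tau=1/(1+|\lambda|)$ if $\lambda<0$. Put
\[
\mu=\lambda_+^2+\tau,\qquad B(\ell)=\tau^{-1}\exp\big(-\kappa|\ell-4\lambda_+^2|/\tau\big).
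\]
The right-hand side in Theorem~\ref{thm:main} has the order of $\min(1,h\mu^2)$.

\begin{lem}\label{lem:env}
\begin{itemize}
\item[(i)] For $j\in\{0,1,2\}$ and $\ell,\ell'\ge0$, with $V=\sqrt{2(b+\ell)}$,
\[
|\Psi^{(j)}(\ell')|\lesssim(b+\ell')^{j/2}e^{-V(\ell'-\ell)}H(\ell).
\]
\item[(ii)] $I_0(\ell^{3/2})H(\ell)\lesssim B(\ell)$.
\end{itemize}
\end{lem}

\begin{proof}
Differentiating $a$ inserts a factor $-U$ in its integral. So Lemma~\ref{lem:airy}(iii) gives $|a^{(j)}(s)|\lesssim|s|^{j/2}|a(s)|$ for $\Re s\ge b_*$. Part (i) now follows from \eqref{eq:dom}, \eqref{eq:D} and the convexity bound $S_0(b+\ell')\ge S_0(b+\ell)+V(\ell'-\ell)$.

For (ii), suppose first that $b>x^2/2$. Then $\ell$ and $\lambda_-$ are bounded, and the left-hand side is $\lesssim e^{-\lambda^3/6+\lambda b_*}\lesssim B(\ell)$. Otherwise $b=x^2/2$. We use $I_0(z)\lesssim(1+z)^{-1/2}e^z$, and study the exponent
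\[
E=-\lambda^3/6+\lambda b+2S_0(b)-S_0(b+\ell)+\ell^{3/2}.
\]

If $x=\sqrt\ell/2$, then $E=-(x-\lambda)^2(2x+\lambda)/6$, and the left-hand side is $\lesssim x^{-1/2}e^E$. When $\lambda\ge0$, put $m=|\ell-4\lambda^2|$. Then $-E\gtrsim m^2/(\lambda+\sqrt m)$, which is $\gtrsim m/\tau$ if $m\ge\tau$. Moreover, either $x^{-1/2}\lesssim1/\tau$, or $x<\lambda/2$ and $-E\gtrsim\lambda^3$. The bound follows. When $\lambda<0$, we have $-E\ge x^3/6\gtrsim\ell/\tau$, which suffices.

In the remaining case, $x=M=-\lambda\ge1$ and $\ell\le4M^2$, and $E=(M^3-(M^2+2\ell)^{3/2})/3+\ell^{3/2}$. This is a convex function of $\ell$, equal to $0$ at $0$ and to $-2M^3/3$ at $4M^2$. Hence $E\le-M\ell/6$, and the left-hand side is $\lesssim Me^{-M\ell/6}$.
\end{proof}

For $k,r\ge0$ and $\ell=hk$, set
\[
Z=1+\lambda^4+\ell^2+r^{4/3}.
\]
Note that $b^2\lesssim Z$ and $\ell\le8b$.

\begin{lem}\label{lem:local}
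If $hZ\le20$, then $|F(k)-h\Psi(\ell)|\lesssim h^2ZH(\ell)$.
\end{lem}

\begin{proof}
Use the line $\Re s=b$ in both \eqref{eq:F} and \eqref{eq:Psi}, and include $\alpha$ and $e^{-\lambda^3/6}$ in the respective integrands. By Lemma~\ref{lem:airy}(i), \eqref{eq:alpha} and $c=1+O(h|\lambda|)$, the real exponents given by \eqref{eq:dom} differ by $O(hZ)=O(1)$. So both integrands are $\lesssim b^{-1/2}H(\ell)|s|^{1/4}D_b(y)$.

For $|y|\le h^{-1/2}$, their ratio is $1+O(h(Z+|s|^2))$, by Lemma~\ref{lem:airy}(i) and (iv). For $|y|>h^{-1/2}$, we have $1\le h|s|^2$. In both ranges, their difference is thus
\[
\lesssim h(Z+|s|^2)\,b^{-1/2}H(\ell)|s|^{1/4}D_b(y).
\]
Now integrate, using \eqref{eq:D}.
\end{proof}

\begin{prop}\label{prop:mass}
For every $\lambda\in\R$, formula \eqref{eq:law} defines a probability distribution.
\end{prop}

\begin{proof}
Fix $\lambda$, let $n\to\infty$, and choose $c\to1$ so that \eqref{eq:par} holds. By Lemma~\ref{lem:local}, $F(k)/h-\Psi(hk)\to0$ uniformly for bounded $hk$. In particular $\Psi\ge0$. By dominated convergence, for each fixed $A$,
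\[
\pr[\text{the core of $\vec G^*$ is cubic and }\ell\le A]\longrightarrow\int_0^AI_0(x^{3/2})\Psi(x)\dd x .
\]
For fixed $r\ge1$, a non-cubic core has at most $2r-1$ vertices of degree greater than two. Counting degree sequences gives $W(k,r)-\omega(k,r)=O(t^rk^{3r-1})$. Hence the probability of a non-cubic core with $\ell\le A$ and $r\le A$ is $O(h)$.

It remains to show that $(\ell,r)$ is tight. Let $\lambda_n\to\infty$ arbitrarily slowly. By monotonicity and Theorem~\ref{thm:clt} for $\vec G^*$ with parameter $\lambda_n$, we have $\ell\le5\lambda_n^2$ and $r\le5\lambda_n^3$ with high probability. This is tightness.
\end{proof}

\subsection{The subdivided graph}

Define
\[
\bar F(N)=\int_0^\infty\Psi(x)\,e^{-x/h}\frac{(x/h)^N}{N!}\dd x,\qquad\T=\{(k,r):h(\ell^2+r^{4/3})\le1\}.
\]

\begin{prop}\label{prop:subdiv}
The graph $\K^\lambda_h$ has $k$ vertices and excess $r$ with probability
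\[
Q(k,r):=\omega(k,r)\bar F(k+r).
\]
Given $(k,r)$, it has the same law, up to isomorphism, as the core of $\vec G^*$ conditioned to be cubic with these parameters. Moreover, $Q(\T^c)\lesssim h\mu^2$.
\end{prop}

\begin{proof}
The graph has $k=2R+j$ vertices, where $j$ is Poisson$(L/h)$. Integrating against \eqref{eq:law} and using $h^3=t$ gives $Q$.

Given $R$ and $j$, insert the $j$ uniform points one at a time. We claim that, whenever there are $e$ edges, their lengths and the total length of the untouched loops are in Dirichlet$(1,\dots,1)$ proportions, independently of the current graph, and that the untouched loops are in independent Poisson--Dirichlet$(1)$ proportions. If so, the next point falls in each of the $e+1$ parts with probability $1/(e+1)$. The Dirichlet parameter of that part becomes $2$, and the part is then split uniformly. For the untouched loops, this is because a size-biased pick from Poisson--Dirichlet$(1)$ is uniform and leaves an independent rescaled copy~\cite{Pitman}. The claim follows by induction.

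So each new vertex either subdivides one of the existing edges or forms a loop, all options being equally likely. As in the Chinese restaurant construction of a uniform permutation, this turns a uniform matching of half-edges into a uniform matching. Proposition~\ref{prop:core} gives the second assertion.

By Lemma~\ref{lem:env}, $\E[L^j]\lesssim\mu^j$ for $j\le3$. From \eqref{eq:law}, $\E[R^2\mid L]=L^3/4$, and so $\E[R^{4/3}]\le\E[L^2]$. Since $h\lesssim\mu\lesssim h^{-2}$,
\[
\E[(hk)^2]\lesssim h^2\E[R^2]+\E[L^2]+h\E[L]\lesssim\mu^2 .
\]
Markov's inequality completes the proof.
\end{proof}

\section{Convergence in total variation}\label{sec:proof}

By Propositions~\ref{prop:core} and~\ref{prop:subdiv},
\begin{equation}\label{eq:tv}
\dtv\big(\scc(\vec G(n,p)),\scc(\K_h^\lambda)\big)\le\dtv\big(\operatorname{core}\vec G^*,\K_h^\lambda\big)=\sum_{k,r}\big(Q(k,r)-P(k,r)\big)_+ .
\end{equation}
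We show that this is $\lesssim h\mu^2$, first for $\lambda\ge-M_0$ and then for $\lambda<-M_0$. Here $M_0$ is a large absolute constant, chosen in Lemma~\ref{lem:sub}.

\subsection{The critical and supercritical regimes}

\begin{lem}\label{lem:poisson}
If $hZ\le20$, then $|\bar F(k+r)-h\Psi(\ell)|\lesssim h^2ZH(\ell)$.
\end{lem}

\begin{proof}
We have $\bar F(k+r)=h\E[\Psi(h\Gamma)]$, where $\Gamma$ is a Gamma$(k+r+1,1)$ variable. Let $Y=V(h\Gamma-\ell)$, where $V=\sqrt{2(b+\ell)}\lesssim Z^{1/4}$. Then
\[
\E[Y]=hV(r+1)\lesssim hZ,\qquad\operatorname{Var}(Y)=hV^2\ell+h^2V^2(r+1)\lesssim hZ,
\]
and $hV\lesssim h^{3/4}$. The Gamma moment generating function therefore gives $\E[e^{2|Y|}]\lesssim1$ and $\E[Y^4]\lesssim(hZ)^2$. By Lemma~\ref{lem:env}(i), $|\Psi'(\ell)|\lesssim VH(\ell)$, and $|\Psi''|\lesssim V^2e^{|Y|}H(\ell)$ between $\ell$ and $h\Gamma$. By Taylor's formula and the Cauchy--Schwarz inequality,
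\[
|\E[\Psi(h\Gamma)]-\Psi(\ell)|\lesssim\big(\E[Y]+\E[Y^2e^{|Y|}]\big)H(\ell)\lesssim hZH(\ell).\qedhere
\]
\end{proof}

Combining Lemmas~\ref{lem:env}(ii), \ref{lem:local} and~\ref{lem:poisson} with \eqref{eq:omega}, we obtain, for every $k$,
\begin{equation}\label{eq:row}
\sum_{r:\,(k,r)\in\T}|P(k,r)-Q(k,r)|\lesssim h^2(1+\lambda^4+\ell^2)B(\ell)\qquad\text{if }h\lambda^4\le16 .
\end{equation}
Suppose that $\lambda\ge-M_0$, so that $\mu^2\asymp1+\lambda^4$. We may assume that $h\lambda^4\le16$, as otherwise there is nothing to prove. Summing \eqref{eq:row} over $k$ gives $O(h\mu^2)$. Since also $Q(\T^c)\lesssim h\mu^2$, the upper bound follows in this range.

\subsection{The subcritical regime}

Now let $M=-\lambda\ge M_0$ and $\beta=hM\le1$, so that $c=1/(1+\beta)$. We want an error of $h/M^2=\beta M^{-3}$, which is much smaller than \eqref{eq:row} provides. We obtain it by centring each integral at its own saddle point, and using the fact that the first-order terms vanish exactly.

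\begin{lem}\label{lem:sub}
If $M_0$ is large enough, then $\Psi(0)>0$ and, for all $k,r\ge0$,
\[
\left|\frac{F(k)}{F(0)}-\frac{\bar F(k+r)}{hc\Psi(0)}\right|\lesssim\beta c^k\left(\frac{(1+\beta k)^2}{M^3}+r\right).
\]
Moreover, $\Psi(x/M)/\Psi(0)\to e^{-x}$ as $M\to\infty$, for each $x\ge0$.
\end{lem}

\begin{proof}
We treat $j=h$ and $j=0$ in parallel. Let $c_h=c$, $c_0=1$, $b_h=(c-1-\log c)/h^2$ and $b_0=M^2/2$. Then $b_h\asymp M^2$ and $|b_h-b_0|\lesssim hM^3$. Also
\[
hV_h(b_h)=-\log c,\qquad V_0(b_0)=M,\qquad V_j'(b_j)=1/(c_jM).
\]
Write $s=b_j+iy$, $y=\eta\sqrt M$, $v=\nu/\sqrt M$ and $\rho=1+|\eta|+|\nu|$. Note that $M^2\lesssim|s|\lesssim M^2\rho$.

\medskip\noindent\textbf{The weights.}
Let $\Theta_j(y)$ be the increment of $c_j\lambda s-js^2/2+S_j(s)$ from $b_j$ to $b_j+iy$. Then $\Theta_j(0)=\Theta_j'(0)=0$ and $\Theta_j''(y)=j-V_j'(s)$. In particular, $\Theta_j''(0)=-1/M$. Define
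\[
w_j(\eta,\nu)=M^{-1}J_j(s)^{-2}\exp\big(\Theta_j(y)+\Phi_j(s,v)\big),
\]
with $w_h=0$ for $|y|>\pi/h^2$. By Lemma~\ref{lem:airy}(ii) and (iii), $|w_j|\lesssim e^{-\kappa\rho}$. By part (iv), $|\Theta_h-\Theta_0|\lesssim\beta\eta^2$, $|\Phi_h-\Phi_0|\lesssim\beta\rho^4$, and the ratio of the two factors $J_j$ is $1+O(\beta\rho)$. Hence, by \eqref{eq:exp},
\begin{equation}\label{eq:weights}
|w_h-w_0|\lesssim\beta e^{-\kappa\rho}.
\end{equation}
This remains true for $|y|>\pi/h^2$, since $\beta\rho\ge1$ there.

As $M\to\infty$, parts (i) and (iii) show that $w_j-2\pi c_je^{-\eta^2/2-c_j\nu^2/2}\to0$ locally uniformly in $(\eta,\nu)$, and uniformly in $\beta\le1$. We can therefore fix $M_0$ so that $b_j\ge b_*$ and $|\iint w_j|\ge1$. Write $\langle f\rangle_j=\iint fw_j/\iint w_j$.

\medskip\noindent\textbf{Two identities.}
Let $X_j=V_j(s)+iv-V_j(b_j)$, which has non-negative real part. In \eqref{eq:F} and \eqref{eq:Psi}, write $a_j(s+\ell)$ as an integral along $U=V_j(s)+iv$. This shows that $\Psi(0)\ne0$, and that
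\[
F(k)=F(0)c^k\langle e^{-hkX_h}\rangle_h,\qquad\Psi(\ell)=\Psi(0)e^{-M\ell}\langle e^{-\ell X_0}\rangle_0 .
\]
Put $\gamma=e^{-hX_h}-1$ and $\bar\gamma=(1+chX_0)^{-1}-1$. Both lie in the disc $|1+z|\le1$. Integrating the second formula against the Poisson weight, we get
\begin{equation}\label{eq:two}
\frac{F(k)}{F(0)}=c^k\langle(1+\gamma)^k\rangle_h,\qquad\frac{\bar F(N)}{hc\Psi(0)}=c^N\langle(1+\bar\gamma)^{N+1}\rangle_0 .
\end{equation}
Since $F(1)=cF(0)$, we have $\langle\gamma\rangle_h=0$. Integration by parts in \eqref{eq:Psi} gives $\Psi'(0)=\lambda\Psi(0)$, and so $\langle X_0\rangle_0=0$.

\medskip\noindent\textbf{The comparison.}
Integrating the bounds on $V_j'$ in Lemma~\ref{lem:airy} gives $|X_j|\lesssim\rho M^{-1/2}$ and $|X_h-X_0|\lesssim\beta\rho M^{-1/2}$. The first of these proves the last assertion of the lemma. As $hM^{-1/2}=\beta M^{-3/2}$, we also obtain
\[
|\gamma|+|\bar\gamma|\lesssim\beta M^{-3/2}\rho,\qquad|\gamma-\bar\gamma|\lesssim\beta^2M^{-3/2}\rho^2,\qquad|\langle\bar\gamma\rangle_0|\lesssim\beta^2M^{-3}.
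\]
Let $e_k(z)=(1+z)^k-1-kz$. On the disc $|1+z|\le1$, we have
\[
|e_k(z)|\le k^2|z|^2,\qquad|e_k'(z)|\le k^2|z|,\qquad|e_{k+1}(z)-e_k(z)|\le k|z|^2 .
\]
Together with \eqref{eq:weights}, these give
\begin{align*}
\big|\langle(1+\gamma)^k\rangle_h-\langle(1+\bar\gamma)^{k+1}\rangle_0\big|
&\le\big|\langle e_k(\gamma)\rangle_h-\langle e_{k+1}(\bar\gamma)\rangle_0\big|+(k+1)|\langle\bar\gamma\rangle_0|\\
&\lesssim\beta(1+\beta k)^2M^{-3}.
\end{align*}
By \eqref{eq:two}, this is the case $r=0$. The general case follows from $|c^r(1+\bar\gamma)^r-1|\lesssim r\beta\rho$.
\end{proof}

Let $\mathcal A=\{(k,r):\ell\le M^2/4\}$ and $\vartheta=hc\Psi(0)/F(0)$. On $\mathcal A$, we have $\ell^{3/2}\le\beta k/2$. Also $c^k\le2^{-\beta k}$, $\ell^3=(\beta k)^3M^{-3}$, and $h\Psi(0)\lesssim\beta$ by Lemma~\ref{lem:env}. So Lemma~\ref{lem:sub} and \eqref{eq:omega} give
\begin{equation}\label{eq:central}
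\sum_{\mathcal A}|\vartheta P-Q|\lesssim\frac{\beta^2}{M^3}\sum_{k\ge0}(1+\beta k)^3e^{-(\log2-1/2)\beta k}\lesssim\frac h{M^2}.
\end{equation}

If $\T\setminus\mathcal A$ is non-empty, then $hM^4\le16$. Summing \eqref{eq:row} over $\ell>M^2/4$ shows that this set contributes $\lesssim hM^4e^{-\kappa M^3}$ to $\sum|P-Q|$. We know that $Q(\T^c)\lesssim h/M^2$. By \eqref{eq:omega}, Lemma~\ref{lem:first} and Markov's inequality, $P(\T^c)\lesssim h/M^2$ as well. Thus
\[
\sum_{\mathcal A^c}|P-Q|\lesssim h/M^2 .
\]
The total mass of $Q$ is $1$, and that of $P$ is $1-O(h/M^2)$ by Lemma~\ref{lem:first}. It follows that $|P(\mathcal A)-Q(\mathcal A)|\lesssim h/M^2$. Comparing with \eqref{eq:central}, we get $|\vartheta-1|P(\mathcal A)\lesssim h/M^2$, and hence $\sum_{\mathcal A}|P-Q|\lesssim h/M^2$. In view of \eqref{eq:tv}, this completes the proof of the upper bound in Theorem~\ref{thm:main}.

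\subsection{The lower bound}

If $X$ has maximum total degree at most $3$, then $\dtv(\scc(\vec G(n,p)),\scc(X))\ge\pr[\mathcal B]$. So it suffices to show that $\pr[\mathcal B]/\min(1,h\mu^2)$ cannot tend to $0$ along a sequence, and that $\pr[\mathcal B]\to1$ if $n^{1/4}\veps\to+\infty$. We may assume that $\lambda$ converges in $[-\infty,\infty]$. In each case we apply Lemma~\ref{lem:switch}.

If $\lambda\to+\infty$, take $k_0=n\min(\veps,n^{-1/5})^2$. By Theorem~\ref{thm:LS} and monotonicity, $\pr[\,|C_1|\ge k_0]\to1$. Since $k_0^2/n=\min(n\veps^4,n^{1/5})$, both claims follow.

If $\lambda$ has a finite limit, Theorem~\ref{thm:GS} gives $\pr[\,|C_1|\ge k_0]\ge1/2$ for $k_0$ a small multiple of $n^{1/3}$. Then $k_0^2/n$ has order $n^{-1/3}$, as required.

Finally, suppose that $M=-\lambda\to\infty$. By Lemma~\ref{lem:env}, the density of $ML$ is dominated by a multiple of $e^{-\kappa x}$. The last assertion of Lemma~\ref{lem:sub} then shows that $(R,ML)$ converges in law to $(0,\mathrm{Exp}(1))$. So, with probability bounded away from zero, $\K^\lambda$ has an isolated loop longer than $100/M$, and $\K_h^\lambda$ has a cycle with at least $k_0=20/\beta$ vertices. By the upper bound, which is $o(1)$ here, the same is true of $\vec G(n,p)$. Since $k_0^2/n\asymp h/M^2$, the proof of Theorem~\ref{thm:main} is complete.\qed

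\section{Further properties of the scaling limit}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We obtain $\vec G(n,p_i)$ from $\vec G(n,p_j)$ by giving the edges independent uniform marks and keeping those with mark at most $p_i/p_j$. The resulting strongly connected components depend only on those of $\vec G(n,p_j)$ and their marks. By Theorem~\ref{thm:main}, we may replace $\vec G(n,p_j)$ by $\K^{\lambda(n)}_h$, where $\lambda(n)\to\lambda_j$. The density \eqref{eq:law} is continuous in $\lambda$, so by Scheff\'e's lemma we may replace this by $\K_h^{\lambda_j}$.

Condition on $\K^{\lambda_j}$. An edge or loop of length $x$ becomes a path or cycle with $N_x$ edges, where $hN_x\to x$ in probability. It is intact at $p_i$ with probability $(p_i/p_j)^{N_x}\to e^{-(\lambda_j-\lambda_i)x}$. So the rescaled lengths and the lifetimes converge jointly for any finite set of edges and loops. With high probability all $3R$ edges are subdivided, in which case passing to a simple graph only removes cycles of length one.

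The cycles coming from all but the $m$ longest isolated loops have expected total rescaled length equal to the total length of those loops. This tends to $0$ as $m\to\infty$, uniformly in $n$. Finally, each $\C^{\lambda_j}(u)$ almost surely has infinitely many components, with distinct lengths, and only finitely many of them are not loops. So any fixed number of the largest components are eventually ranked correctly, and the rest are loops of small total length. This gives convergence for $d$.
\end{proof}

Let $\mathcal U^\lambda$ be the ranked sequence of \emph{cycle-components} of the scaling limit of the critical undirected random graph~\cite{ABG12}. As in \cite[Section 1]{GS}, these are the components which remain after deleting all points which lie on no cycle.

\begin{prop}\label{prop:singular}
Almost surely, as $\delta\to0$, the number of loops longer than $\delta$ is asymptotic to $\log(1/\delta)$ in $\C^\lambda(0)$, and to $\frac12\log(1/\delta)$ in $\mathcal U^\lambda$. The two laws are therefore mutually singular, even when orientations are forgotten.
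\end{prop}

\begin{proof}
All but finitely many loops of $\C^\lambda(0)$ come from the Poisson--Dirichlet partition. The first claim is thus the strong law of large numbers for stick-breaking.

For the second, we use Theorem~\ref{thm:limit} and the construction of the limit in \cite{GS}. Both objects are obtained from the same family of real trees, coded by excursions $f_i$, by making finitely many identifications in each tree. In the directed case, the identifications of a point with one of its ancestors occur at the points $x$ of a Poisson process of intensity $f_i(x)\dd x$. Each closes a cycle whose length is uniform on $[0,f_i(x)]$, and the first identification in a tree is always of this kind \cite[Section 3.2]{GS}. In the undirected case, all identifications are of this kind, and the intensity is $\frac12f_i(x)\dd x$.

By \cite[Propositions 4.1(i) and 4.4(iii)]{GS} and the Borel--Cantelli lemma, only finitely many trees carry more than one identification in the directed case. By thinning, the same holds in the undirected case. So, given the trees, and up to finitely many points, the loop lengths in the two objects are Poisson processes with intensities $\nu$ and $\nu/2$, for the same random measure $\nu$. By the first claim and the strong law for Poisson processes, $\nu((\delta,\infty))\sim\log(1/\delta)$ almost surely. A second application of that law completes the proof.
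\end{proof}

\end{document}
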